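\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Adm}{\textnormal{Adm}}
\newcommand{\BUC}{\textnormal{BUC}}
\newcommand{\dLp}{\textnormal{d}_{\mathbb{L}_p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent Step #1. (#2)\par\nopagebreak}

\begin{document}

\title[Sharp continuity conditions on L\'evy measures]{Sharp continuity conditions on L\'evy measures in comparison principles for viscosity solutions}
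\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how regular the L\'evy measures of a degenerate non-local Isaacs equation must be for the comparison principle to hold. In the $L^p$ transport distance used by Guillen, Mou and \'Swi\k{e}ch, a concave modulus of continuity $\omega$ is sufficient if and only if $\int_0^1 r^{p-1}\omega(r)^{-p}dr=\infty$. For nonnegative kernels $k(x,z)|z|^{-d-\sigma}$ we find the exact critical order as a function of the regularity of $k$ in $x$ and in $z$. For $k$ of class $C^n$, $n\ge2$, it equals $2-\frac1{n+1}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the comparison principle for the equation
\begin{equation}\label{eq:main}
I(u,x)=\sup_{\alpha\in\mathcal A}\inf_{\beta\in\mathcal B}\{-L^{\alpha\beta}(u,x)+c_{\alpha\beta}(x)u(x)+f_{\alpha\beta}(x)\}=0\quad\text{in }\OO .
\end{equation}
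Here $\OO\subset\R^d$ is a bounded domain, $c_{\alpha\beta}\ge\lambda>0$, and
\[
L^{\alpha\beta}(u,x)=\int_{\R^d}[u(x+z)-u(x)-\chi_{B_1}(z)Du(x)\cdot z]\,d\mu_x^{\alpha\beta}(z).
\]
The L\'evy measures $\mu_x^{\alpha\beta}$ may be degenerate and need not be symmetric. The question is what must be assumed about their dependence on $x$.

The classical results cover operators in L\'evy--It\^o form \cite{BI,JK} and measures which integrate $|z|$ near the origin \cite{Sa}. Guillen, Mou and \'Swi\k{e}ch brought the two cases together in \cite[Theorem 4.4]{GMS}. They proved comparison when the part of $\mu_x^{\alpha\beta}$ in the unit ball is Lipschitz in $x$ for an $L^p$ transport distance, $1\le p\le 2$. For general kernels which are Lipschitz in $x$, their condition gives the orders $\sigma<1$. At higher orders they need a special structure, or additional regularity of one of the two functions being compared, as in \cite{MS}.

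Della Corte, Fuchs, Kraaij and Nendel \cite{DFKN} later developed a general framework for Lipschitz couplings. Ciomaga, L\^e, Ley and Topp \cite{CLLT} allow $\frac12$-H\"older dependence in the quadratic transport distance when the equation contains a coercive superlinear Hamiltonian. Such a Hamiltonian is also used by Davini and Ishii \cite{DI}. The problem for general $x$-dependent measures is described as open in \cite{CLLT,DI,STT}.

We extend the theorem of \cite{GMS} in two directions, and show in every dimension that neither extension can be improved.

First, Lipschitz continuity in the transport distance can be replaced by a concave modulus $\omega$ if and only if
\begin{equation}\label{eq:osgood}
\int_0^1\frac{r^{p-1}}{\omega(r)^p}\,dr=\infty .
\end{equation}
Thus a modulus which behaves like $r|\log r|^{b}$, $b\ge0$, is admissible exactly when $b\le 1/p$.

Second, one may add to the measures a nonnegative kernel $k(x,z)|z|^{-d-\sigma}$ which satisfies no such transport condition. Suppose that $k$ is of class $C^s$ in $x$, with $\frac32<s\le2$, and that $D_xk$ is of class $C^\gamma$ in $z$, with $\gamma>0$, in a scale invariant sense. Then comparison holds for all equations of this class if and only if
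\begin{equation}\label{eq:critical}
\sigma\le\sigma_*(s,\gamma):=1+\frac{(s-1)(\gamma+1)}{\gamma+2s-2}.
\end{equation}
For kernels of class $C^n$ in $(x,z)$ the condition reads $\sigma\le 2-\frac1{n+1}$. This is in contrast with degenerate second order equations, where two derivatives of the diffusion matrix suffice because they provide a Lipschitz square root \cite{PS}. In the non-local case two derivatives suffice only up to order $5/3$, and no finite number of derivatives suffices for all orders below $2$.

\subsection{The basic idea}
As in \cite{GMS}, we maximize $u(x)-v(y)-\Phi(x-y)$ and integrate the resulting inequality against a coupling of $\mu_x$ and $\mu_y$. We adapt $\Phi$ to the modulus $\omega$, in the manner of the Osgood and Yamada--Watanabe arguments for stochastic equations \cite{YW,FZ,Do}. For kernels we also make $\Phi$ strictly concave in the radial direction, so that moving mass parallel to $x-y$ has a \emph{negative} cost. This device is due to Ishii and Lions \cite{IL}. It was applied to non-local operators in \cite{BCI,BCCI}, and in probabilistic form in \cite{LW}, to obtain regularity from an ellipticity assumption. We have no such assumption, and must measure exactly how much concavity a degenerate kernel can use.

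Here is a heuristic account for $k\in C^n$. Let $r=|x-y|$, consider jumps of length about $r$, and write $k(x,\cdot)-k(y,\cdot)=rG$. Sending the unmatched mass to the origin costs $r^{1-\sigma}\int|G|$ in rescaled variables. By Glaeser's inequality \cite{Gl}, the matched mass has density at least of order $G^2$. Rearranging it along lines parallel to $x-y$ gains $r^{-\sigma}$ times its second moment about its center. The gain is small only if $G$ is concentrated in a thin slab. If the slab has relative thickness $\ell$, smoothness forces $|G|\lesssim\ell^{n-1}$. The worst balance is
\[
r^{-\sigma}\max_{\ell>0}\,(r\ell^{n}-\ell^{2n+1})\approx r^{2-\frac1{n+1}-\sigma}.
\]

The counterexamples realize this balance. We construct self-similar functions $U,V$ such that every maximum point of $x\mapsto U(x+h)-V(x)$, $h\neq0$, has an exact copy nearby. A thin slab of jumps from the point to its copy is almost invisible to $U$ and $V$, but its compensator acts as a drift which is not Lipschitz. The equation is then built around the two functions, a device familiar from \cite{NV}.

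\subsection{Outline of the paper}
Section \ref{sec:not} fixes the notation, and Section \ref{sec:coupling} constructs the coupling for kernels. The results are stated in Section \ref{sec:results}. Comparison is proved in Section \ref{sec:comparison}, and the counterexamples are given in Section \ref{sec:counter}.

\section{Notation and definitions}\label{sec:not}

We write $B_r$ for the open ball of radius $r$ about $0$, and $\chi_A$ for the indicator of a set $A$. The space $\BUC(\R^d)$ consists of the bounded uniformly continuous functions, and $C^2_b(\R^d)$ of the bounded $C^2$ functions. A modulus is a continuous nondecreasing function on $[0,\infty)$ which vanishes at $0$. The constants $C,c>0$ may change from line to line. For $\Phi\in C^1(\R^d)$ and $R>0$ we put
\[
\Phi[h;w]=\Phi(h+w)-\Phi(h)-D\Phi(h)\cdot w,\qquad \mathsf c_R(w)=\min\{|w|^2/R,\,|w|\}.
\]

A L\'evy measure is a positive Borel measure $\mu$ on $\R^d\setminus\{0\}$ with $\int\min\{1,|z|^2\}d\mu<\infty$. Its restrictions to $B_1$ and to $B_1^c$ are denoted by $\hat\mu$ and $\check\mu$. For finite measures, $\textnormal{d}_{\rm BL}(\mu,\nu)$ is the supremum of $\int\phi\,d(\mu-\nu)$ over $1$-Lipschitz functions with $|\phi|\le1$.

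We use the notion of solution of \cite[Definition 4.1]{GMS}.

\begin{DEF}
A function $u\in\BUC(\R^d)$ is a viscosity subsolution of \eqref{eq:main} if $I(\phi,x)\le0$ for all $x\in\OO$ and $\phi\in C_b^2(\R^d)$ such that $\phi\ge u$ in $\R^d$ and $\phi(x)=u(x)$. Supersolutions are defined by reversing both inequalities. We say that \emph{comparison holds} if every subsolution $u$ and supersolution $v$ with $u\le v$ in $\OO^c$ satisfy $u\le v$ in $\OO$.
\end{DEF}

\begin{DEF}
Let $\frac32<s\le2$ and $\gamma=m+\gamma'$, where $m\ge0$ is an integer and $0<\gamma'\le1$. The class $\mathcal K^{s,\gamma}(\Lambda)$ consists of the continuous functions $k$ on $\R^d\times(B_1\setminus\{0\})$ for which the derivatives below exist and satisfy
\begin{gather}
0\le k\le\Lambda,\qquad |D_xk|\le\Lambda,\qquad |D_xk(x,z)-D_xk(y,z)|\le\Lambda|x-y|^{s-1},\label{eq:K1}\\
|D_z^mD_xk(x,z)-D_z^mD_xk(x,z')|\le\Lambda|z|^{-\gamma}|z-z'|^{\gamma'}\quad\text{if }|z-z'|\le|z|/2.\label{eq:K2}
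\end{gather}
For an integer $n\ge2$, the class $\mathcal S^n(\Lambda)$ consists of the nonnegative $C^n$ functions on the same set with
\[
|D_x^iD_z^jk(x,z)|\le\Lambda|z|^{-j}\qquad\text{for }i+j\le n .
\]
\end{DEF}

We have $\mathcal S^n(\Lambda)\subset\mathcal K^{2,n-1}(C\Lambda)$ and $\sigma_*(2,n-1)=2-\frac1{n+1}$. We also write
\[
s'=\frac{s}{s-1},\qquad \vartheta=\frac{2s-3}{\gamma+2s-2}>0 .
\]
Then $\sigma_*=s-(s-1)\vartheta$ and $\frac32<\sigma_*<s$.

\section{A coupling for degenerate kernels}\label{sec:coupling}

The following notion, in which the origin is a reservoir of mass, comes from \cite{FG,GMS}.

\begin{DEF}
Let $\mu,\nu$ be L\'evy measures concentrated on $B_1$. The set $\Adm(\mu,\nu)$ consists of the positive Borel measures $\pi$ on $B_1\times B_1$ which do not charge $(0,0)$ and whose marginals, restricted to $B_1\setminus\{0\}$, are $\mu$ and $\nu$. For $1\le p\le2$,
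\[
\dLp(\mu,\nu)^p=\inf_{\pi\in\Adm(\mu,\nu)}\int|z-z'|^p\,d\pi(z,z')\in[0,\infty].
\]
\end{DEF}

If $\pi\in\Adm(\mu,\nu)$, $F\in L^1(\mu)$ and $F(0)=0$, then $\int F(z)d\pi=\int F\,d\mu$. The same holds in the second variable. In particular $\int(|z|^2+|z'|^2)d\pi<\infty$. A sum of admissible plans is admissible for the sums of the measures.

The critical order comes from the next inequality.

\begin{lem}\label{lem:interp}
Let $G\in C^m([0,1])$, and let the $\gamma'$-H\"older seminorm of $G^{(m)}$ be at most $M>0$. Then for all $t_0\in[0,1]$ and $\tau>0$,
\[
\tau\int_0^1|G|\,dt\le\int_0^1(t-t_0)^2|G|^{s'}dt+C\big(\tau^s+M^{\vartheta}\tau^{\sigma_*}\big),\qquad C=C(s,\gamma).
\]
\end{lem}

\begin{proof}
Let $0<\ell\le\frac14$ and $E=\{t\in[0,1]:|t-t_0|\ge\ell\}$. Choose an interval $J\subset[0,1]$ of length $4\ell$ which contains $[0,1]\setminus E$. Then $J\cap E$ contains an interval $J'$ of length $\ell$. On $J$, the function $G$ differs from a polynomial $P$ of degree at most $m$ by at most $CM\ell^\gamma$. Equivalence of norms on polynomials gives $\int_J|P|\le C\int_{J'}|P|$. Hence
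\[
\int_0^1|G|\le C\int_E|G|+CM\ell^{\gamma+1}.
\]
By Young's inequality, $C\tau|G|\le(t-t_0)^2|G|^{s'}+C'\tau^s|t-t_0|^{2-2s}$. Since $s>\frac32$, integration over $E$ yields
\[
\tau\int_0^1|G|\le\int_0^1(t-t_0)^2|G|^{s'}+C\big(\tau^s\ell^{3-2s}+\tau M\ell^{\gamma+1}\big).
\]
Define $\ell_*$ by $M\ell_*^{\gamma+2s-2}=\tau^{s-1}$ and take $\ell=\min\{\frac14,\ell_*\}$. Then
\[
\tau M\ell^{\gamma+1}\le\tau^s\ell^{3-2s}\le 4\tau^s+\tau^s\ell_*^{3-2s}=4\tau^s+M^\vartheta\tau^{\sigma_*}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:coupling}
Let $k\in\mathcal K^{s,\gamma}(\Lambda)$, $0<\sigma\le\sigma_*$, and $d\mu_x=k(x,z)|z|^{-d-\sigma}\chi_{B_1}dz$. Let $r=|x-y|\le1$.
\begin{enumerate}
\item[(i)] There is $\pi\in\Adm(\mu_x,\mu_y)$ with $\int\mathsf c_R(z-z')\,d\pi\le CrR^{1-\sigma_*}$ for all $0<R\le1$.
\item[(ii)] Let $r>0$ and $c_0>0$. There is $\pi_0+\pi_1\in\Adm(\mu_x,\mu_y)$ such that $\pi_1$ is concentrated on the pairs for which $z-z'$ is a multiple of $x-y$ of length at most $r/2$, and
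\begin{equation}\label{eq:balance}
\int\mathsf c_r(z-z')\,d\pi_0\le\frac{c_0}{r}\int|z-z'|^2d\pi_1+Cr .
\end{equation}
\end{enumerate}
The constants depend only on $d,s,\gamma,\Lambda$ and $c_0$.
\end{prop}

\begin{proof}
Let $\pi_0$ be the sum of the image of $(\mu_x-\mu_y)^+$ under $z\mapsto(z,0)$ and the image of $(\mu_x-\mu_y)^-$ under $z\mapsto(0,z)$. Adding to $\pi_0$ any coupling of $\mu_x\wedge\mu_y$ with itself gives an admissible plan. The diagonal coupling proves (i), because $1<\sigma_*<2$ and
\[
\int\mathsf c_R(z-z')d\pi_0\le\Lambda r\int_{B_1}\mathsf c_R(z)|z|^{-d-\sigma_*}dz\le CrR^{1-\sigma_*}.
\]
For (ii), put $e=(x-y)/r$ and
\[
\underline k(z)=\min\{k(x,z),k(y,z)\},\qquad G(z)=\frac{k(x,z)-k(y,z)}{r}=\int_0^1e\cdot D_xk(y+tre,z)\,dt .
\]

\step{1}{A lower bound for the matched mass}
By \eqref{eq:K1}, $0\le k-t|D_xk|+\Lambda t^s$ for all $t>0$. Choosing $t^{s-1}=|D_xk|/(2\Lambda)$ gives Glaeser's inequality $|D_xk|^{s'}\le Ck$. Also $|G(z)|\le|D_xk(\xi,z)|+\Lambda r^{s-1}$ for both $\xi=x$ and $\xi=y$. Therefore
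\begin{equation}\label{eq:glaeser}
\underline k\ge c|G|^{s'}-r^s .
\end{equation}

\step{2}{Construction of $\pi_1$}
Choose coordinates in which $e=e_1$. For $\rho\in2^{\mathbb Z}$ with $2\sqrt d\rho<1$, let $S_\rho=[-2\rho,2\rho]^d\setminus(-\rho,\rho)^d$. Let $L\in2^{\mathbb Z}$ satisfy $\frac14\min\{\rho,r\}<L\le\frac12\min\{\rho,r\}$. Divide $S_\rho$ into cubes of side $L$, and each cube into segments $J=\{z_J+tLe:0\le t\le1\}$.

Let $\mu_J$ be the measure $\underline k(z)|z|^{-d-\sigma}d\mathcal H^1$ on $J$. We couple it with itself by $\mu_J\otimes\mu_J/\mu_J(J)$, which is taken to be zero if $\mu_J=0$. Integrate these couplings over the remaining $d-1$ coordinates and sum over all cubes and shells. On the part of $B_1$ outside the shells use the diagonal coupling. The result is a measure $\pi_1$ with both marginals equal to $\mu_x\wedge\mu_y$, and it has the required concentration property.

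\step{3}{The balance on one segment}
Divide \eqref{eq:balance} by $r$. Let $J\subset S_\rho$, write $G_J(t)=G(z_J+tLe)$, and put
\[
\bar\rho=\max\{\rho,r\},\qquad A_\rho=\rho^{-d-\sigma}L\,(L/r)^2 .
\]
On $J$ we have $\rho\le|z|\le2\sqrt d\rho$, so $\mathsf c_r(z)\le C(L/r)^2\bar\rho$. The contribution of $J$ to the left side is thus
\[
\int_J\mathsf c_r(z)|G(z)||z|^{-d-\sigma}d\mathcal H^1\le CA_\rho\,\bar\rho\int_0^1|G_J| .
\]
Let $z_J+t_0Le$ be the barycenter of $\mu_J$, with $t_0=0$ if $\mu_J=0$. By \eqref{eq:glaeser}, the contribution of $J$ to the integral on the right side is
\[
\frac{2c_0}{r^2}\int_J|z-z_J-t_0Le|^2d\mu_J\ge cA_\rho\int_0^1(t-t_0)^2|G_J|^{s'}dt-CA_\rho r^s .
\]
By \eqref{eq:K2}, Lemma \ref{lem:interp} applies to $G_J$ with $M=C(L/\rho)^\gamma$. We use it with $\tau$ a suitable multiple of $\bar\rho$. The first contribution minus the second is then at most
\[
CA_\rho\big(\bar\rho^{\,s}+(L/\rho)^{\gamma\vartheta}\bar\rho^{\,\sigma_*}\big).
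\]

\step{4}{Summation}
The shell $S_\rho$ has volume $C\rho^d$, and $\rho^{-\sigma}\le\rho^{-\sigma_*}$. So the net contribution of $S_\rho$ is at most
\[
C(\rho/r)^{2-\sigma_*}\quad\text{if }\rho\le r,\qquad\quad C\rho^{s-\sigma_*}+C(r/\rho)^{\gamma\vartheta}\quad\text{if }\rho>r .
\]
All three exponents are positive, so the sum over dyadic $\rho$ is bounded independently of $r$. Outside the shells $|z|\ge c$, $|G|\le\Lambda$ and $\mathsf c_r\le1$, so this region also contributes at most $C$.
\end{proof}

\section{Assumptions and main results}\label{sec:results}

The following conditions are required for all $x,y\in\OO$ and all $\alpha,\beta$. In them $\theta$ is a fixed modulus and $\lambda,\Lambda$ are positive constants.

\medskip
\textbf{Assumption A}. There are $p\in[1,2]$, a concave modulus $\omega\not\equiv0$, and $\sigma\in(0,2)$, $s\in(\frac32,2]$, $\gamma>0$ such that
\[
d\hat\mu_x^{\alpha\beta}=d\nu_x^{\alpha\beta}+k_{\alpha\beta}(x,z)|z|^{-d-\sigma}\chi_{B_1}dz ,
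\]
where $k_{\alpha\beta}\in\mathcal K^{s,\gamma}(\Lambda)$ and the $\nu_x^{\alpha\beta}$ are L\'evy measures on $B_1$ with
\[
\dLp(\nu_x^{\alpha\beta},\nu_y^{\alpha\beta})\le\omega(|x-y|).
\]

\textbf{Assumption B}. $\textnormal{d}_{\rm BL}(\check\mu_x^{\alpha\beta},\check\mu_y^{\alpha\beta})\le\theta(|x-y|)$.

\smallskip
\textbf{Assumption C}. $|f_{\alpha\beta}(x)|\le\Lambda$ and $|f_{\alpha\beta}(x)-f_{\alpha\beta}(y)|\le\theta(|x-y|)$.

\smallskip
\textbf{Assumption D}. $\lambda\le c_{\alpha\beta}(x)\le\Lambda$ and $|c_{\alpha\beta}(x)-c_{\alpha\beta}(y)|\le\theta(|x-y|)$.

\smallskip
\textbf{Assumption E}. $\int\min\{1,|z|^2\}d\mu_x^{\alpha\beta}\le\Lambda$, and $\int_{B_\delta}|z|^2d\mu_x^{\alpha\beta}\le\theta(\delta)$ for $0<\delta<1$.

\begin{thm}\label{thm:main}
Let Assumptions A--E and \eqref{eq:osgood} hold. Suppose that either
\begin{enumerate}
\item[(i)] all the kernels $k_{\alpha\beta}$ vanish, or
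\item[(ii)] $\sigma\le\sigma_*(s,\gamma)$ and $r^{\frac12-p}\omega(r)^p$ is nondecreasing on $(0,1]$.
\end{enumerate}
Then comparison holds for \eqref{eq:main}.
\end{thm}

The monotonicity in (ii) holds for $\omega(r)=Cr$, and when $\omega(r)=Cr(\log(e^2/r))^{1/p}$ on $(0,1]$. It is no restriction when $\nu_x^{\alpha\beta}=0$.

The main theorem of \cite{GMS} is the case $k_{\alpha\beta}=0$, $\omega(r)=Cr$. It is stated there with total variation in Assumption B and with $|z|^p$ in place of $|z|^2$ in Assumption E. Both requirements are stronger than ours.

\begin{thm}\label{thm:sharp}
Let $d\ge1$. In each of the following cases there is an equation \eqref{eq:main} on a ball which satisfies Assumptions A--E, with $\check\mu_x^{\alpha\beta}=0$ and $c_{\alpha\beta}=1$, and for which comparison fails.
\begin{enumerate}
\item[(i)] $p\in[1,2]$ and a concave modulus $\omega$ violating \eqref{eq:osgood} are given. Here $k_{\alpha\beta}=0$.
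\item[(ii)] $s\in(\frac32,2]$, $\gamma>0$ and $\sigma\in(\sigma_*(s,\gamma),2)$ are given. Here $\nu_x^{\alpha\beta}=0$. If $s=2$ and $\gamma=n-1$ for an integer $n\ge2$, the kernels can be chosen in $\mathcal S^n(\Lambda)$.
\end{enumerate}
\end{thm}

The two theorems give at once the following statement.

\begin{cor}\label{cor:Cn}
Let $d\ge1$, $n\ge2$ and $0<\sigma<2$. Consider all equations \eqref{eq:main} which satisfy Assumptions B--D, have uniformly bounded masses $\check\mu_x^{\alpha\beta}(\R^d)$, and have
\[
d\hat\mu_x^{\alpha\beta}=k_{\alpha\beta}(x,z)|z|^{-d-\sigma}\chi_{B_1}dz,\qquad k_{\alpha\beta}\in\mathcal S^n(\Lambda)\ \text{ for some }\Lambda.
\]
Comparison holds for all of them if and only if $\sigma\le2-\frac1{n+1}$.
\end{cor}

\begin{ex}
The kernel part of Assumption A cannot be absorbed into the transport part. Let $\sigma\ge1$ and $k(x,z)=(2+\sin x_1)\zeta(\log_2|z|)$, where $\zeta\ge0$ is smooth, $1$-periodic, not identically zero, and vanishes on an interval. Then $k\in\mathcal S^n(\Lambda_n)$ for every $n$. At each small dyadic scale $\rho$ the measures vanish on an annulus of width $c\rho$. Every admissible plan must carry a mass of at least $c|\sin x_1-\sin y_1|\rho^{-\sigma}$ across this annulus. Hence $\dLp(\mu_x,\mu_y)^p\ge c|\sin x_1-\sin y_1|$, which rules out \eqref{eq:osgood} for $p>1$. For $p=1$ the costs of all the annuli add up, and the distance is infinite unless $\sin x_1=\sin y_1$.
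\end{ex}

\begin{rem}
Theorem \ref{thm:sharp} concerns the whole class of Isaacs equations. We do not claim that the thresholds are optimal for subclasses such as Bellman equations or symmetric kernels. We also do not treat $s\le\frac32$, and we do not know whether the monotonicity in Theorem \ref{thm:main}(ii) can be dropped when both parts of the measures are present.
\end{rem}

\section{Comparison principle}\label{sec:comparison}

We first reduce comparison to the construction of suitable penalties. This is the coupling argument of \cite{GMS}, carried out for a general penalty.

\begin{DEF}
Let $0<\eta\le\frac12$. An \emph{$\eta$-penalty} is a function $\Phi\in C^{1,1}_{\rm loc}(\R^d)$ such that $\Phi\ge0$, $\Phi(0)=0$, and $\Phi(h)\ge1/\eta$ for $|h|\ge\eta$.
\end{DEF}

\begin{prop}\label{prop:criterion}
Let Assumptions B--E hold. Suppose there is $C_0$ such that for each $\eta\in(0,\frac12]$ some $\eta$-penalty $\Phi$ has the following property. For all $\alpha,\beta$ and all $x,y\in\OO$ with $|x-y|<\eta$, there is $\pi\in\Adm(\hat\mu_x^{\alpha\beta},\hat\mu_y^{\alpha\beta})$ with
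\begin{equation}\label{eq:criterion}
\int\Phi[x-y;z-z']\,d\pi(z,z')\le C_0\eta .
\end{equation}
Then comparison holds for \eqref{eq:main}.
\end{prop}

\begin{proof}
Let $u$ be a subsolution and $v$ a supersolution with $u\le v$ in $\OO^c$. Suppose that $M=\sup(u-v)>0$.

\step{1}{Doubling of variables}
Let $W(x,y)=u(x)-v(y)-\Phi(x-y)$, so that $\sup W\ge M$. Take $\eta$ so small that $1/\eta>\|u\|_\infty+\|v\|_\infty$ and that $u,v$ vary by less than $M/2$ over distances below $\eta$. If $W(x,y)\ge M/2$, then $|x-y|<\eta$. It follows that $u>v$ at both $x$ and $y$, so $x,y\in\OO$. Thus the closed set $\{W\ge M/2\}$ is bounded, and $W$ attains its maximum at some $(x,y)\in\OO\times\OO$. At this point $|x-y|<\eta$ and $u(x)-v(y)\ge M$.

Put $h=x-y$ and $\xi=D\Phi(h)$, and let $\Gamma$ be the Lipschitz constant of $D\Phi$ on $B_3$. For $z,z'\in B_1$ define
\[
F(z)=u(x+z)-u(x)-\xi\cdot z,\qquad H(z')=v(y+z')-v(y)-\xi\cdot z' .
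\]
Maximality gives
\begin{equation}\label{eq:FH}
F(z)-H(z')\le\Phi[h;z-z'].
\end{equation}
In particular $F(z)\le\Gamma|z|^2$ and $H(z')\ge-\Gamma|z'|^2$.

\step{2}{The viscosity inequalities}
Fix $\delta\in(0,1)$. Let $F_\delta=\Gamma|z|^2$ and $H_\delta=-\Gamma|z|^2$ on $B_\delta$, and let $F_\delta=F$ and $H_\delta=H$ on $B_1\setminus B_\delta$. Choose smooth $u_j$ with $u\le u_j\le u+1/j$, and $\zeta\in C_c^\infty(B_\delta)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{\delta/2}$. The function
\[
\phi_j(x+z)=\zeta(z)\big(u(x)+\xi\cdot z+\Gamma|z|^2\big)+(1-\zeta(z))u_j(x+z)
\]
touches $u$ from above at $x$. It satisfies
\[
L^{\alpha\beta}(\phi_j,x)\le X_{\alpha\beta}+\frac{4\Lambda}{j\delta^2},\qquad X_{\alpha\beta}:=\int F_\delta\,d\hat\mu_x^{\alpha\beta}+\int[u(x+z)-u(x)]\,d\check\mu_x^{\alpha\beta}.
\]
Define $Y_{\alpha\beta}$ in the same way from $H_\delta$, $v$ and $y$. Letting $j\to\infty$, and arguing symmetrically for $v$, we obtain
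\begin{equation}\label{eq:visc}
\begin{split}
\sup_\alpha\inf_\beta\{-X_{\alpha\beta}+c_{\alpha\beta}(x)u(x)+f_{\alpha\beta}(x)\}&\le0,\\
\sup_\alpha\inf_\beta\{-Y_{\alpha\beta}+c_{\alpha\beta}(y)v(y)+f_{\alpha\beta}(y)\}&\ge0 .
\end{split}
\end{equation}

\step{3}{The non-local terms}
Fix $\alpha,\beta$ and omit them from the notation. Write $\bar z=z\chi_{B_\delta^c}(z)$, and similarly for $z'$. Then $F_\delta(z)=F(\bar z)+\Gamma|z-\bar z|^2$ and $H_\delta(z')=H(\bar z')-\Gamma|z'-\bar z'|^2$. Apply \eqref{eq:FH} at $(\bar z,\bar z')$ and use $|D_w\Phi[h;w]|\le\Gamma|w|$. This gives
\[
F_\delta(z)-H_\delta(z')\le\Phi[h;z-z']+2\Gamma(|z|+|z'|)\big(|z-\bar z|+|z'-\bar z'|\big).
\]
We integrate against the plan in \eqref{eq:criterion}. By the Cauchy--Schwarz inequality and Assumption E,
\[
\int F_\delta\,d\hat\mu_x-\int H_\delta\,d\hat\mu_y\le C_0\eta+8\Gamma\sqrt{\Lambda\theta(\delta)} .
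\]
For the large jumps, maximality gives $u(x+z)-u(x)\le v(y+z)-v(y)$. Given $\eps>0$, approximate $v$ within $\eps$ by a bounded Lipschitz function. By Assumption B, the contribution of the large jumps to $X-Y$ is at most
\[
\int[v(y+z)-v(y)]\,d(\check\mu_x-\check\mu_y)\le4\Lambda\eps+C_\eps\theta(\eta),
\]
where $C_\eps$ depends only on $v$ and $\eps$.

\step{4}{Conclusion}
These bounds are uniform in $\alpha,\beta$. Together with \eqref{eq:visc} and Assumptions C and D, they imply
\[
\lambda M\le C_0\eta+8\Gamma\sqrt{\Lambda\theta(\delta)}+4\Lambda\eps+(C_\eps+1+\|v\|_\infty)\theta(\eta).
\]
Letting $\delta\to0$, then $\eta\to0$, and finally $\eps\to0$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\eta\in(0,\frac12]$. For $0<\eps\le\frac12$ put $\langle h\rangle=(\eps^2+|h|^2)^{1/2}$. In both cases the penalty has the form
\[
\Phi(h)=\int_\eps^{\langle h\rangle}\varphi'(t)\,dt ,
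\]
with $\varphi'$ positive and locally Lipschitz on $(0,\infty)$. This is an $\eta$-penalty as soon as $\int_\eps^\eta\varphi'\ge1/\eta$.

Let $x,y\in\OO$, $h=x-y$, $r=|h|<\eta$ and $R=\langle h\rangle\le1$. We omit $\alpha,\beta$. By Assumption A there is $\pi^\nu\in\Adm(\nu_x,\nu_y)$ with
\begin{equation}\label{eq:pinu}
\int|z-z'|^pd\pi^\nu\le2\omega(R)^p .
\end{equation}

\medskip\noindent\emph{Case} (i). Take $\varphi'(t)=\eta t^{p-1}\omega(t)^{-p}$. By \eqref{eq:osgood}, $\Phi$ is an $\eta$-penalty for small $\eps$. We have $\Phi(h)=\psi(\langle h\rangle^p)$, where $\psi'(t^p)=\eta/(p\,\omega(t)^p)$. Thus $\psi$ is increasing and concave.

Now $\langle h\rangle=|(h,\eps)|$, and the gradient of $|\cdot|^p$ on $\R^{d+1}$ is $(p-1)$-H\"older continuous (bounded if $p=1$). Hence $\langle\cdot\rangle^p[h;w]\le C|w|^p$, and so
\[
\Phi[h;w]\le\psi'(R^p)\,\langle\cdot\rangle^p[h;w]\le C\eta\,\omega(R)^{-p}|w|^p .
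\]
By \eqref{eq:pinu}, the plan $\pi^\nu$ satisfies \eqref{eq:criterion}.

\medskip\noindent\emph{Case} (ii). Let $g(t)=t^{1-p}\omega(t)^p$ for $t\le1$ and $g(t)=g(1)t$ for $t\ge1$. By concavity of $\omega$, the function $g(t)/t$ is nonincreasing. By hypothesis, $g(t)/\sqrt t$ is nondecreasing. Put $b=1-\sigma_*/2\in(0,\frac14)$, $N=4/\sqrt b$, and
\[
\varphi'(t)=\frac{\eta}{g(t)+\tau t^b}.
\]
By \eqref{eq:osgood} and monotone convergence, we can fix $\tau>0$ so that $\int_0^\eta\varphi'>1/\eta$. We then fix $\eps$ so small that $\Phi$ is an $\eta$-penalty and $((N+1)\eps)^b\le\tau$. Observe that $t^b\varphi'(t)$ is nonincreasing and $t\varphi'(t)$ is nondecreasing.

Since $\varphi'$ is positive and nonincreasing,
\begin{equation}\label{eq:upper}
\Phi[h;w]\le\varphi'(R)\Big(\langle h+w\rangle-R-\frac{h\cdot w}{R}\Big)\le2\varphi'(R)\,\mathsf c_R(w).
\end{equation}
We have $\mathsf c_R(w)\le R^{1-p}|w|^p$. So \eqref{eq:pinu} gives
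\[
\int\Phi[h;z-z']\,d\pi^\nu\le4\varphi'(R)g(R)\le4\eta .
\]
It remains to couple the kernel parts at a cost of at most $C\eta$.

Suppose first that $r<N\eps$. With the plan of Proposition \ref{prop:coupling}(i), the cost is at most
\[
C\varphi'(R)R^{2-\sigma_*}\le C\eta\tau^{-1}R^{b}\le C\eta .
\]

Suppose now that $r\ge N\eps$. Let $P(t)=\Phi(th/r)$ and $\langle t\rangle=(\eps^2+t^2)^{1/2}$. Since $\varphi''(t)\le-b\varphi'(t)/t$ almost everywhere,
\[
P''(t)\le\frac{\varphi'(\langle t\rangle)}{\langle t\rangle^3}\,(\eps^2-bt^2)\qquad\text{for a.e. }t>0 .
\]
For $t\in[r/2,3r/2]$ we have $bt^2\ge4\eps^2$, $\langle t\rangle\le2t$, and $\varphi'(\langle t\rangle)\ge\varphi'(\frac32R)\ge\frac23\varphi'(R)$. Hence there is $c_1=c_1(b)>0$ such that
\begin{equation}\label{eq:gain}
\Phi[h;w]\le-c_1\varphi'(R)\frac{|w|^2}{r}\qquad\text{if $w$ is a multiple of $h$ and }|w|\le r/2 .
\end{equation}
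Apply Proposition \ref{prop:coupling}(ii) with $c_0=c_1/2$. We use \eqref{eq:upper} and $\mathsf c_R\le\mathsf c_r$ for $\pi_0$, and \eqref{eq:gain} for $\pi_1$. Since $g(R)\ge g(1)r$, we get
\[
\int\Phi[h;z-z']\,d(\pi_0+\pi_1)\le C\varphi'(R)\,r\le C\varphi'(R)g(R)\le C\eta .
\]

None of the constants depends on $\eta$, $\tau$ or $\eps$. Proposition \ref{prop:criterion} completes the proof.
\end{proof}

\section{Optimality of the assumptions}\label{sec:counter}

In the examples below each individual L\'evy measure $\mu_x$ is finite and concentrated on $B_1$. We repeatedly use that, if $\phi$ touches $u$ from above at $x$, then
\begin{equation}\label{eq:touch}
L(\phi,x)\ge\int[u(x+z)-u(x)-D\phi(x)\cdot z]\,d\mu_x(z).
\end{equation}
The reverse inequality holds if $\phi$ touches from below.

\subsection{The modulus of continuity}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\,\textnormal{(i)}]
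The function $N(r)=(\omega(r)/r)^p$ is nonincreasing, and $\int_0^2\frac{dt}{tN(t)}<\infty$ by hypothesis. Since $\omega$ is nondecreasing, we also have
\begin{equation}\label{eq:Nmin}
N(a)\min\{a,r\}^p\le\omega(r)^p\qquad(a,r>0).
\end{equation}

\step{1}{The profile}
For $0<r\le1$ define
\[
\varphi'(r)=r^{-1/2}\int_r^2\frac{dt}{t^{3/2}N(t)},\qquad\varphi(r)=\int_0^r\varphi',\qquad\psi(r)=r\varphi'(r).
\]
By Fubini's theorem $\varphi$ is finite. The function $\sqrt r\varphi'(r)$ is positive and decreasing, so $\varphi(r)\ge c\sqrt r$. Restricting the integral to $(r,2r)$ shows that $\psi(r)\ge1/(2N(r))$.

For $a\le\frac12$ and $a/2\le r\le2a$ we have $\psi(r)\le3\psi(a)$. Indeed, $\psi(r)\le\sqrt2\psi(a)$ if $r\ge a$, and $\psi(r)\le\psi(a)+1/N(a)$ if $r\le a$.

\step{2}{The measures}
Let $\OO=B_{r_0}$ with $r_0\le\frac14$. Fix a Lipschitz function $0\le\zeta\le1$ supported in $[\frac12,2]$ with $\zeta(1)=1$. For $0<a<r_0$ put $T_a(x)=\zeta(|x|/a)x$ and
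\[
\mu_x^{a,+}=\frac{c_1}{\psi(a)}\delta_{T_a(x)},\qquad\mu_x^{a,-}=\frac{c_1}{\psi(a)}\delta_{-2T_a(x)},
\]
where an atom at the origin is discarded. We have $|T_a|\le2a$ and $|T_a(x)-T_a(y)|\le C\min\{a,|x-y|\}$. Couple the two atoms directly and use \eqref{eq:Nmin}. This gives
\[
\dLp(\mu_x^{a,\pm},\mu_y^{a,\pm})^p\le Cc_1\omega(|x-y|)^p,\qquad\int_{B_\delta}|z|^pd\mu_x^{a,\pm}\le Cc_1\omega(\delta)^p .
\]
So Assumptions A and E hold for a small $c_1>0$ independent of $r_0$.

Let $w(x)=\varphi(\min\{|x|,1\})$ and $0<r=|x|<r_0$. The operators can be evaluated on $w$ at $x$. For every $a$,
\[
L^{a,+}(w,x)\ge-c_1\zeta(r/a)\frac{\psi(r)}{\psi(a)}\ge-3c_1 .
\]
For $a=r$ the jumps lead to $-x$ and to $2x$, respectively. Hence $L^{r,-}(w,x)=2c_1$ and
\[
L^{r,+}(w,x)=\frac{c_1}{\psi(r)}\int_r^{2r}(\varphi'(t)-\varphi'(r))\,dt\le(2\sqrt2-3)c_1\le-\frac{c_1}6 .
\]

\step{3}{The equation}
Choose $r_0$ with $2\varphi(r_0)\le c_1$. The equation
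\[
\max\Big\{\inf_a\big(-L^{a,-}(u,x)+u+c_1\big),\ \sup_a\big(-L^{a,+}(u,x)+u-4c_1\big)\Big\}=0
\]
is of the form \eqref{eq:main}. Set $u=w+\varphi(r_0)$ and $v=24w$.

No test function touches $u$ from above at $0$. At the other points of $\OO$ we have $u\le c_1$, and both entries of the maximum are nonpositive by Step 2 and \eqref{eq:touch}. So $u$ is a subsolution.

For $v$, the second entry is nonnegative at $x\ne0$, as one sees by taking $a=|x|$. At $x=0$ all the measures vanish and the first entry equals $c_1$. So $v$ is a supersolution. Finally $u\le2w\le v$ in $\OO^c$, while $u(0)>v(0)$.
\end{proof}

\subsection{The critical order}

We begin with the two functions.

\begin{lem}\label{lem:UV}
Let $0<\kappa<\frac13$. There are $q>1$ and continuous functions $U,V:\R\to\R$ with the following properties.
\begin{enumerate}
\item[(a)] $U(qx)=q^\kappa U(x)$ and $V(qx)=q^\kappa V(x)$. Moreover $U<V$ on $\R\setminus\{0\}$.
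\item[(b)] No $C^1$ function touches $U$ from above at $0$, or $V$ from below at $0$.
\item[(c)] For each $(x,y)\ne(0,0)$ there is $z_0\ne0$ for which one of the following holds.
\begin{enumerate}
\item[(I)] $U(x+z_0)-V(y+z_0)>U(x)-V(y)$.
\item[(II)] Near $x$, the function $U$ is a quadratic polynomial and equals $U(\cdot+z_0)$. Near $y$, the function $V$ is a quadratic polynomial and equals $V(\cdot+z_0)$. Moreover $x\ne y$ and $U'(x)\ne0$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
Choose $q>1$ so close to $1$ that $q^\kappa(1-4(q-1)^2)>1$. Then choose $R\ge10$ with $R+6<q(R-2)$. The intervals $Q_j=[q^j(R-2),q^j(R+6)]$, $j\in\mathbb Z$, are disjoint. The function $g(x)=2|x/R|^\kappa$ satisfies
\[
q^{j\kappa}<g<3q^{j\kappa}\quad\text{on }Q_j .
\]
For $i=0,\dots,4$ let
\[
J_{j,i}=\{x:|q^{-j}x-R-i|\le\tfrac12\},\qquad P_{j,i}(x)=q^{j\kappa}\big(1-16(q^{-j}x-R-i)^2\big).
\]
Set $U=\max\{-g,P_{j,i}\}$ on the intervals $J_{j,i}$ with $i$ even, and $U=-g$ elsewhere. Set $V=\min\{g,-P_{j,i}\}$ on the intervals with $i$ odd, and $V=g$ elsewhere.

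At the endpoints of $J_{j,i}$ we have $P_{j,i}=-3q^{j\kappa}<-g$. Also $|U|,|V|\le g$. Hence $U$ and $V$ are continuous. Property (a) follows from $|P_{j,i}^+|\le q^{j\kappa}<g$ on $Q_j$. Property (b) follows from $U(q^jR)=q^{j\kappa}=-V(q^j(R+1))$.

To prove (c), suppose that (I) fails for every $z_0$. Put $h=x-y$. Then $(x,y)$ maximizes $U(x')-V(y')$ subject to $x'-y'=h$. By (a), $h\ne0$.

Let $q^{l-1}\le|h|<q^l$, $\iota=\operatorname{sgn}h$ and $t=\frac12(1-q^{-l}|h|)$. Compare with the pair $x'=q^l(R+1+\iota-\iota t)$, $y'=q^l(R+1+\iota t)$. Since $0<t\le\frac12(q-1)$,
\[
U(x)-V(y)\ge2q^{l\kappa}(1-16t^2)>2q^{(l-1)\kappa}.
\]
The larger of the numbers $U(x)$ and $-V(y)$ therefore exceeds $q^{(l-1)\kappa}$. So the corresponding point lies in some $J_{j,i}$ with $j\ge l$. Then $|h|<q^j$, and both points lie in $Q_j$.

The two numbers are at most $q^{j\kappa}$ and their sum is positive, so both exceed $-q^{j\kappa}$. As $g>q^{j\kappa}$ on $Q_j$, it follows that $U=P_{j,i}$ near $x$ for an even $i$, and $V=-P_{j,i'}$ near $y$ for an odd $i'$. The bound $|h|<q^j$ forces $|i-i'|=1$.

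By maximality $U'(x)=V'(y)$. If this number were zero, then $x$ and $y$ would be the centers of adjacent intervals and $|h|=q^j$, which is false. Finally, for one choice of sign both $i\pm2$ and $i'\pm2$ belong to $\{0,\dots,4\}$. Take $z_0=\pm2q^j$. The translated parabolas still exceed $-q^{j\kappa}$ near $x+z_0$ and $y+z_0$, so they coincide there with $U$ and $-V$. Thus (II) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\,\textnormal{(ii)}]
Apply Lemma \ref{lem:UV} with
\[
0<\kappa<\min\Big\{\frac13,\ \sigma-\sigma_*,\ \frac{\gamma}{\gamma+2s-2}\Big\}.
\]
Each of (I) and (II) persists, with the same $z_0$, under small changes of $(x,y)$. So the compact set $\Sigma=\{1\le|\bar x|+|\bar y|\le q\}$ is covered by finitely many compact sets, on each of which one alternative holds with a fixed $z_0$. We assign each point of $\Sigma$ to one of them. All constants below are uniform on these sets.

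\step{1}{A jump density for each pair of points}
Write a small pair $(x,y)\in\R^2\setminus\{0\}$ as $\rho(\bar x,\bar y)$, with $\rho\in q^{\mathbb Z}$ and $(\bar x,\bar y)\in\Sigma$. We will choose a smooth function $k_0(\xi,t)\ge0$, supported in $c\le|t|\le C$, and put $K(\xi,t)=\rho^{-1-\sigma}k_0(\xi,t/\rho)$. Define
\begin{align*}
A&=\int[U(x+t)-U(x)]K(x,t)\,dt-U'(x)\int t\,[K(x,t)-K(y,t)]\,dt,\\
B&=\int[V(y+t)-V(y)]K(y,t)\,dt,\qquad b=\int tK(y,t)\,dt .
\end{align*}
In alternative (I), $K$ will not depend on $\xi$, and the term containing $U'(x)$ is omitted. Our aim is to have, for some number $T$,
\begin{equation}\label{eq:AB}
A-B\ge cT,\qquad|A|+|B|\le CT,\qquad T\to\infty\ \text{ and }\ b/T\to0\ \text{ as }\rho\to0 .
\end{equation}

In alternative (I), let $k_0=k_0(t)$ be a nonzero smooth bump supported close to $z_0$. By continuity and the scaling in (a), \eqref{eq:AB} holds with $T=\rho^{\kappa-\sigma}$. Here $|b|\le CT\rho^{1-\kappa}$.

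In alternative (II), let $\eps>0$ be a small constant. Define $a$ and $\ell$ by
\[
a^{s-1}=\ell^\gamma,\qquad a\ell^2=\eps\rho .
\]
Let $\zeta\in C_c^\infty(-1,1)$ be even, with $0\le\zeta\le1$ and $\zeta=1$ on $[-\frac12,\frac12]$. Put $\zeta_\ell(t)=\zeta((t-z_0)/\ell)$ and
\begin{equation}\label{eq:k1}
k_0(\xi,t)=a^s\Big(1\pm\frac{\xi-y}{a}\Big)\zeta\Big(\frac{\xi-y}a\Big)\zeta_\ell(t).
\end{equation}
For the class $\mathcal S^n$, where $s=2$ and $a=\ell^{n-1}$, we use instead
\begin{equation}\label{eq:k2}
k_0(\xi,t)=\zeta(\xi)\,\zeta_0(t)\Big(\pm(\xi-y)+a\,\zeta\Big(\frac{\xi-y}\ell\Big)\zeta_\ell(t)\Big)^2 .
\end{equation}
Here $\zeta_0\in C_c^\infty(\R\setminus\{0\})$ is fixed, nonnegative, and equal to $1$ near $z_0$.

Let $h=x-y$, so that $c\rho\le|h|\le q\rho$. Note that $|h|/a\le q\ell^2/\eps\to0$ as $\rho\to0$. Put $i=1$ for \eqref{eq:k1} and $i=2$ for \eqref{eq:k2}. For small $\rho$,
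\[
k_0(y,t)=a^s\zeta_\ell(t)^i,\qquad k_0(x,t)-k_0(y,t)=\pm i\,a^{s-1}h\,\zeta_\ell(t)+(i-1)h^2\zeta_0(t).
\]
With $\bar p=U'(\bar x)$, scaling gives
\begin{align*}
\rho^{\sigma-\kappa}A={}&\int[U(\bar x+t)-U(\bar x)]k_0(y,t)\,dt\\
&+\int[U(\bar x+t)-U(\bar x)-\bar pt]\,[k_0(x,t)-k_0(y,t)]\,dt .
\end{align*}
For $|t-z_0|\le\ell$, property (II) shows that $U(\bar x+t)-U(\bar x)=\bar p(t-z_0)+O(\ell^2)$. The analogous expansion holds for $V$ at $\bar y$. Since $\zeta$ is even, the linear term drops out of the first integral and out of $B$. Hence $\rho^{\sigma-\kappa}B=O(a^s\ell^3)$ and
\[
\rho^{\sigma-\kappa}A=\mp i\,a^{s-1}h\bar pz_0\,\ell\int\zeta+O(a^s\ell^3)+O(\rho a^{s-1}\ell^3)+(i-1)O(\rho^2).
\]
Choose the sign which makes the first term positive, and let $T=\rho^{1+\kappa-\sigma}a^{s-1}\ell$. From $a\ell^2=\eps\rho$ we get
\[
\frac AT=i\,\frac{|h|}\rho\,|\bar pz_0|\int\zeta+O\Big(\eps+\ell^2+\frac\ell\eps\Big),\qquad\frac BT=O(\eps).
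\]
The main term lies between two positive constants. Fixing $\eps$ small and then taking $\rho$ small, we obtain the first two bounds in \eqref{eq:AB}. Moreover
\[
T=c_\eps\,\rho^{\kappa+\sigma_*-\sigma}\to\infty,\qquad\frac{|b|}T\le C\rho^{-\kappa}a=C\rho^{-\kappa}(\eps\rho)^{\frac\gamma{\gamma+2s-2}}\to0 ,
\]
by the choice of $\kappa$. This proves \eqref{eq:AB}.

\step{2}{The L\'evy measures}
Put $\tau=4/(A-B)$ and $f=\tau(A+B)/2$. By \eqref{eq:AB}, $f$ is bounded, $\tau\le1$ for small $\rho$, and $\tau b\to0$. Also $\tau A=f+2$ and $\tau B=f-2$.

Write points of $\R^d$ as $z=(z_1,\tilde z)$. Let $\varpi$ be a smooth even probability density supported in the ball of radius $\frac12$ in $\R^{d-1}$. It is omitted if $d=1$. Let $\zeta_1\in C_c^\infty(\frac14,\frac12)$ be nonnegative with $\int t\zeta_1\,dt=1$. For $\xi\in\R^d$ define
\[
d\mu_\xi(z)=\Big(\tau K(\xi_1,z_1)\,\rho^{1-d}\varpi(\tilde z/\rho)+\tau|b|\,\zeta_1(-z_1\operatorname{sgn}b)\,\varpi(\tilde z)\Big)dz .
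\]
For small $\rho$ this measure is supported in $B_1$. The second term has mass $o(1)$ as $\rho\to0$. It is chosen so that
\begin{equation}\label{eq:moments}
\int z_1\,d\mu_\xi=\tau\int t\,[K(\xi_1,t)-K(y,t)]\,dt .
\end{equation}
We also have $\int\tilde z\,d\mu_\xi=0$ and $\int|\tilde z|^2d\mu_\xi\le C\rho^{2-\sigma}+C\tau|b|=o(1)$.

We check that $d\mu_\xi=k(\xi,z)|z|^{-d-\sigma}dz$ with $k$ in the required class, uniformly in $(x,y)$. The second term causes no difficulty. The first contributes
\[
\tau\,|z/\rho|^{d+\sigma}\varpi(\tilde z/\rho)\,k_0(\xi_1,z_1/\rho),
\]
which is supported where $|z|$ is comparable to $\rho$. So it suffices to bound $k_0$, and this is immediate in alternative (I).

For \eqref{eq:k1} we have $|\partial_\xi^j\partial_t^lk_0|\le C_{j,l}\,a^{s-j}\ell^{-l}$ for all $j,l$. By interpolation, $\partial_\xi k_0$ is bounded in $C^{s-1}$ with respect to $\xi$. Its $C^\gamma$ norm with respect to $t$ is at most $Ca^{s-1}\ell^{-\gamma}=C$. This gives \eqref{eq:K1} and \eqref{eq:K2}.

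For \eqref{eq:k2}, the square equals $(\xi-y)^2\pm2\ell^n\Theta_1+\ell^{2n-2}\Theta_2$. Here $\Theta_1,\Theta_2$ are fixed smooth compactly supported functions evaluated at $((\xi-y)/\ell,(t-z_0)/\ell)$. Since $2n-2\ge n$, all derivatives of $k_0$ of order at most $n$ are bounded. Hence $k\in\mathcal S^n(\Lambda)$.

\step{3}{The equation}
Let $\OO=B_{r_0}$ with $r_0$ small, and let $\mathcal A=\mathcal B=(-r_0,r_0)\setminus\{0\}$. Let $\mu^{\alpha\beta}$ and $f_{\alpha\beta}$ be the measures and the constant which Step 2 assigns to the pair $(x,y)=(\beta,\alpha)$, and let $c_{\alpha\beta}=1$. Assumptions A--E hold with $\nu_x^{\alpha\beta}=0$.

From now on $x$ and $y$ denote points of $\R^d$. On $\overline B_2$ define
\[
u(x)=U(x_1)+c_*,\qquad v(x)=V(x_1)+|\tilde x|^2 ,
\]
and extend both functions to be constant along rays outside $B_2$. By (a), $V(x_1)-U(x_1)+|\tilde x|^2$ has a positive minimum on $\overline B_2\setminus B_{r_0}$. We take $c_*\in(0,\frac12)$ below this minimum. Then $u,v\in\BUC(\R^d)$, $u\le v$ in $\OO^c$, and $u(0)>v(0)$. For small $r_0$ we also have $|u|,|v|\le1$ in $\OO$.

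Suppose that $\phi$ touches $u$ from above at $x\in\OO$. By (b), $x_1\ne0$. Given any $\alpha$, take $\beta=x_1$. In alternative (I) the measure $\mu_x^{\alpha\beta}$ has mean zero. In alternative (II) we have $\partial_1\phi(x)=U'(x_1)$. In both cases \eqref{eq:touch} and \eqref{eq:moments} give
\[
L^{\alpha\beta}(\phi,x)\ge\tau A-o(1)\ge f_{\alpha\beta}+1 ,
\]
provided $r_0$ is small, independently of $x,\alpha$ and $\phi$. Therefore $I(\phi,x)\le u(x)-1\le0$, and $u$ is a subsolution.

Suppose that $\phi$ touches $v$ from below at $y\in\OO$. By (b), $y_1\ne0$, and we take $\alpha=y_1$. For every $\beta$ the measure $\mu_y^{\alpha\beta}$ has mean zero, by \eqref{eq:moments}. Hence
\[
L^{\alpha\beta}(\phi,y)\le\tau B+\int|\tilde z|^2d\mu_y^{\alpha\beta}+o(1)\le f_{\alpha\beta}-1 .
\]
Therefore $I(\phi,y)\ge v(y)+1\ge0$, and $v$ is a supersolution. Since $u(0)>v(0)$, comparison fails.
\end{proof}

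\end{document}
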